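\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ssc}{\mathrm{SSC}}
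\newcommand{\stack}{\otimes_{\mathrm{s}}}
\newcommand{\vN}{\mathbin{\overline{\otimes}}}
\newcommand{\fus}{\mathbin{\widehat{\otimes}}}
\newcommand{\boxt}{\Delta_{\A_1}\boxtimes\Delta_{\A_2}}
\newcommand{\stacc}{\Delta_{\A_1\stack\A_2}}

\setlist[enumerate]{label=(\roman*)}

\title{Stacking of superselection sectors via a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Getz, Naaijkens and Wray showed that the superselection theory of two stacked quantum spin systems is the product of the theories of the layers. We give a short proof of their theorem. The main step, that every sector is a direct sum of irreducible ones, was obtained by disintegrating representations. We derive it instead from the Krein--Milman and Kaplansky theorems, by minimising an affine function on a state space. No measure theory is used, and the split property and the countability of the sectors are needed for only one of the two layers.
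\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two quantum spin systems in the plane can be regarded as uncoupled layers of a single system. This operation, called \emph{stacking}, underlies Kitaev's notion of an invertible state~\cite{Kit}: a state whose stack with some other state lies in the trivial phase. Kitaev argued that such states carry no anyons. More generally, one expects an anyon of a stack to be a pair of anyons, one from each layer.

In the operator algebraic approach, anyons are representations of the observable algebra $\A$ that are equivalent to a reference representation $\pi_0$ outside every cone. This superselection criterion, denoted $\ssc(\pi_0)$, comes from quantum field theory~\cite{BF} and was brought to spin systems in~\cite{Naa}. Ogata~\cite{Oga22} showed that the representations satisfying it form a braided category $\Delta_\A$ when $\pi_0$ is irreducible, has properly infinite cone algebras and satisfies approximate Haag duality. In this framework the expectation above was confirmed by Bachmann, Getz, Naaijkens and Wray~\cite{BGNW}.

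We give a shorter and more elementary proof of their results, keeping their lettering. Let $\pi_1,\pi_2$ be reference representations of $\A_1,\A_2$ with the three properties just listed, and let $\stack$ denote the tensor product between the layers. One direction is immediate.

\begin{thmalpha}\label{thm:A}
The stack $\rho_1\stack\rho_2$ satisfies $\ssc(\pi_1\stack\pi_2)$ whenever $\rho_i$ satisfies $\ssc(\pi_i)$ for $i=1,2$.
\end{thmalpha}

For the converse, say that $\pi_1$ satisfies the \emph{Type I condition} if all factor representations satisfying $\ssc(\pi_1)$ are of Type I.

\begin{thmalpha}\label{thm:B}
Assume the Type I condition for $\pi_1$. Up to unitary equivalence, every irreducible representation satisfying $\ssc(\pi_1\stack\pi_2)$ is a stack $\rho_1\stack\rho_2$, where $\rho_i$ is irreducible and satisfies $\ssc(\pi_i)$.
\end{thmalpha}

The factorisation extends to reducible sectors, fusion and braiding. The product $\boxtimes$ in the next statement is defined in Section~\ref{sec:cat}.

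\begin{thmalpha}\label{thm:C}
Assume that $\pi_1$ has the approximate split property and countably many irreducible sectors. Then stacking induces an equivalence $\boxt\to\stacc$ of braided tensor $\mathrm{W}^*$-categories.
\end{thmalpha}

\noindent In~\cite{BGNW} these two hypotheses are imposed on $\pi_2$ as well. Kitaev's claim takes the following form.

\begin{coralpha}\label{cor:D}
If $\pi$ is the GNS representation of an invertible state, then every representation satisfying $\ssc(\pi)$ is a multiple of $\pi$.
\end{coralpha}

Most of the work lies in the last result, which supplies the hypothesis of Theorem~\ref{thm:B} and the essential surjectivity in Theorem~\ref{thm:C}.

\begin{thmalpha}\label{thm:E}
Assume that $\pi_0$ has the approximate split property and countably many irreducible sectors. Then every representation satisfying $\ssc(\pi_0)$ is a countable direct sum of irreducible representations satisfying $\ssc(\pi_0)$. In particular, $\pi_0$ satisfies the Type I condition.
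\end{thmalpha}

The proofs of such statements that we know of use disintegration. The method goes back to Takesaki and Winnink~\cite{TW}. It was developed for conformal nets by Kawahigashi, Longo and M\"uger~\cite[Appendix~C]{KLM}, and adapted to cones in~\cite[Section~3.4]{BGNW}. There, a sector is extended to an auxiliary algebra, restricted to a separable algebra of relatively compact operators, and disintegrated. The fibres are then extended back and shown to depend measurably on the parameter. To turn the integral into a sum, one also needs the measurability of unitary equivalence classes and a measurable choice of intertwiners.

Our observation is that no decomposition is needed. If Theorem~\ref{thm:E} failed, some sector would be disjoint from all the irreducible ones, and to reach a contradiction it is enough to construct from it \emph{one} irreducible sector that is missing from the list. Satisfying the criterion and being missing from the list can both be enforced by a single condition $\sum_n\psi(h_n)<\infty$ on a state $\psi$, where the $h_n$ are positive operators. Think of $\sum_n h_n$ as a Hamiltonian: if it has a state of finite energy, then it has a pure state of minimal energy. That pure state gives the required sector. This argument, Lemma~\ref{lem:min} and Proposition~\ref{prop:key} below, replaces all the steps listed in the previous paragraph.

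The minimum principle we use is a special case of Bauer's~\cite{Bau}. Using a lower semicontinuous affine function to find extreme points of a non-compact convex set is the idea behind Choquet's caps~\cite{Phe}. For weak*-closed faces of a state space, a relative of Theorem~\ref{thm:E} is~\cite[Proposition~5.9]{Bro}, but the face that matters here is dense rather than closed.

The other steps are streamlined versions of known arguments, and we include their proofs. From~\cite{BGNW} we take the stability of approximate Haag duality under stacking, the use of properly infinite commutants, the stacking of charge transporters, and the deduction of Corollary~\ref{cor:D} from~\cite{NO}. The passage from Type I to a tensor factorisation is classical; for nets see~\cite{KLM}, and~\cite{LT} for a converse. Stacking with a product state was treated in~\cite{Oga25}, and a stacking formula for boundary bimodules, a different notion of sector, appears in~\cite{Wan}. Two further results of~\cite{BGNW} are neither used nor reproved here: the statement about almost every fibre of a given disintegration, and the entropic criterion for the split property.

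Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:main} contains all the proofs except that of Theorem~\ref{thm:C}, which is in Section~\ref{sec:cat}. We end with two examples.

\section{Setting}\label{sec:setting}

\subsection{Algebras, cones, and representations}

We follow~\cite[Section~2]{BGNW}. The sites form a countable set $\Gamma\subset\bbR^2$, for instance a Delone set, and each site carries a full matrix algebra. We write $\A$ for the quasi-local algebra, which is separable, and $\A_{\rm loc}$ for the dense subalgebra of finitely supported observables. For $X\subset\bbR^2$, the sites in $X$ generate a $\mathrm{C}^*$-subalgebra $\A(X)$. Representations are unital and act on non-zero Hilbert spaces, $\cong$ is unitary equivalence, and countable sets may be finite.

Put $\e_\beta=(\cos\beta,\sin\beta)$. A \emph{cone} is a set
\[
\Lambda=\Lambda_{z,\theta,\phi}=\{z+r\e_\beta : r>0,\ |\beta-\theta|<\phi\},\qquad z\in\bbR^2,\ \theta\in\bbR,\ 0<\phi<\pi .
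\]
We write $\e_\Lambda=\e_\theta$ for its axis, $\arg\Lambda$ for its open arc of directions, and $\Lambda_\varepsilon=\Lambda_{z,\theta,\phi+\varepsilon}$. Three elementary facts will be used.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Every cone lies in the complement of a cone, and the complement of every cone lies in a cone.
\item\label{C2} The union of a cone $\Lambda$ and a bounded set lies in a cone, namely $\Lambda-t\e_\Lambda$ for large $t$.
\item\label{C3} There are cones $\Lambda^{(1)},\Lambda^{(2)},\dots$ such that every cone lies in one of them. One may take the cones $\Lambda_{-n\e_\theta,\theta,\phi}$ with $n\in\mathbb{N}$ and $\theta,\phi$ rational.
\end{enumerate}

Fix an irreducible representation $(\caH_0,\pi_0)$ of $\A$ and put $\caR(X)=\pi_0(\A(X))''$. Since $\A$ is separable, so is $\caH_0$.

\begin{defn}
A representation $\rho$ of $\A$ satisfies $\ssc(\pi_0)$ if $\rho|_{\A(\Lambda^c)}\cong\pi_0|_{\A(\Lambda^c)}$ for every cone $\Lambda$. A \emph{sector} is a unitary equivalence class of such representations.
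\end{defn}

\noindent By~\ref{C1}, the criterion is equivalent to
\begin{equation}\label{eq:ssc}
\rho|_{\A(\Lambda)}\cong\pi_0|_{\A(\Lambda)}\qquad\text{for every cone }\Lambda.
\end{equation}

Reference representations are irreducible and, unless stated otherwise, satisfy the next two assumptions.

\begin{assum}\label{ass:inf}
For every cone $\Lambda$, the algebra $\caR(\Lambda)$ is a properly infinite factor.
\end{assum}

\begin{assum}[Approximate Haag duality~\cite{Oga22}]\label{ass:ahd}
Given $\phi,\varepsilon>0$ with $\phi+2\varepsilon<\pi$, there are $r\geq0$ and decreasing functions $f_\delta$, $\delta>0$, vanishing at infinity, such that each cone $\Lambda$ of half-angle $\phi$ admits a unitary $U$ with the following properties:
\begin{enumerate}
\item $\caR(\Lambda^c)'\subset U\,\caR(\Lambda_\varepsilon-r\e_\Lambda)\,U^*$;
\item for all $\delta>0$ and $t\geq 0$, some unitary $\tilde U\in\caR(\Lambda_{\varepsilon+\delta}-t\e_\Lambda)$ satisfies $\|U-\tilde U\|\leq f_\delta(t)$.
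\end{enumerate}
\end{assum}

\noindent Assumption~\ref{ass:ahd} is needed only for fusion and braiding. A simpler equivalent form of it was recently found in~\cite{LLN}; we do not rely on that result.

\begin{defn}
The representation $\pi_0$ has the \emph{approximate split property} if there is $d>0$ such that, for all cones $\Lambda\subset\Lambda'$ with $\overline{\arg\Lambda}\subset\arg\Lambda'$ and $\operatorname{dist}(\Lambda,\Lambda'^c)>d$,
\begin{equation}\label{eq:split}
\caR(\Lambda)\subset\caN\subset\caR(\Lambda')\qquad\text{for some Type I factor }\caN .
\end{equation}
\end{defn}

\noindent We only use that each cone $\Lambda$ satisfies~\eqref{eq:split} for \emph{some} cone $\Lambda'\supset\Lambda$. To see this, take $\Lambda'=\Lambda_\varepsilon-t\e_\Lambda$ with $\varepsilon$ small and $t$ large.

\subsection{Stacking}

The stack of two spin systems $\A_1,\A_2$ on $\Gamma$ is the spin system $\A_1\stack\A_2$ that assigns to a region $X$ the algebra $\A_1(X)\otimes\A_2(X)$. The symbol $\stack$ also denotes the tensor product of states or representations of the two layers. For a representation $\rho$ of the stack, we write $\rho|_{\A_1}$ for $A\mapsto\rho(A\otimes\id)$, and likewise $\rho|_{\A_2}$.

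\subsection{Invertible states}

A \emph{locally generated automorphism} is the time-one evolution of a time-dependent interaction that decays faster than every power; see~\cite[Section~2.1]{BGNW}. Call a pure state $\omega$ \emph{trivial} if, for some such automorphism $\alpha$ and some cone $\Lambda$, the state $\omega\circ\alpha$ is a product of a state of $\A(\Lambda)$ and a state of $\A(\Lambda^c)$.

\begin{defn}
A pure state $\omega$ is \emph{invertible} if $\omega\stack\bar\omega$ is trivial for some pure state $\bar\omega$ of some spin system.
\end{defn}

As in~\cite{BGNW}, the next result is an input for Corollary~\ref{cor:D}. It combines~\cite[Theorem~4.5]{NO} with the invariance of sectors under locally generated automorphisms~\cite{NO,Oga22}. It plays no role in Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:E}.

\begin{thm}[Naaijkens--Ogata]\label{thm:NO}
If $\pi$ is the GNS representation of a trivial state, then every representation satisfying $\ssc(\pi)$ is a multiple of $\pi$.
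\end{thm}

\section{Superselection sectors of stacked systems}\label{sec:main}

\subsection{The stacked reference representation}

We recall the commutation theorem $(\caM_1\vN\caM_2)'=\caM_1'\vN\caM_2'$ for von Neumann algebras~\cite[Theorem~11.2.16]{KR}.

\begin{prop}\label{prop:stack}
If $\pi_1$ and $\pi_2$ are irreducible and satisfy Assumptions~\ref{ass:inf} and~\ref{ass:ahd}, then the same is true of $\pi_1\stack\pi_2$.
\end{prop}

\begin{proof}
The von Neumann algebras of the stack are $\caR(X)=\caR_1(X)\vN\caR_2(X)$, which gives Assumption~\ref{ass:inf}. Their commutants are $\caR_1(X)'\vN\caR_2(X)'$. For $X=\bbR^2$ this gives irreducibility. For $X=\Lambda^c$ it gives Assumption~\ref{ass:ahd}, with $U=U_1\otimes U_2$, $\tilde U=\tilde U_1\otimes\tilde U_2$, $r=\max(r_1,r_2)$ and $f_\delta=f_{1,\delta}+f_{2,\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the unitary $V_i$ intertwines $\rho_i$ and $\pi_i$ on $\A_i(\Lambda^c)$, then $V_1\otimes V_2$ intertwines $\rho_1\stack\rho_2$ and $\pi_1\stack\pi_2$ on $(\A_1\stack\A_2)(\Lambda^c)$.
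\end{proof}

\subsection{Tensor decomposition of sectors}

We first restate the criterion as a continuity property. Call a representation $\rho$ of $\A$ \emph{normal on cones} if, for each cone $\Lambda$, there is a normal representation $\rho_\Lambda$ of $\caR(\Lambda)$ with $\rho_\Lambda\circ\pi_0=\rho$ on $\A(\Lambda)$.

\begin{lem}\label{lem:normal}
A representation satisfies $\ssc(\pi_0)$ if and only if it acts on a separable Hilbert space and is normal on cones. In particular, $\ssc(\pi_0)$ passes to subrepresentations and to countable direct sums.
\end{lem}

\begin{proof}
Necessity follows from~\eqref{eq:ssc}. Conversely, $\rho_\Lambda$ is an isomorphism onto $\rho(\A(\Lambda))''$, because $\caR(\Lambda)$ is a factor. Let $\Lambda'$ be a cone disjoint from $\Lambda$. The commutants of $\caR(\Lambda)$ and $\rho(\A(\Lambda))''$ contain $\caR(\Lambda')$ and $\rho_{\Lambda'}(\caR(\Lambda'))$ respectively, so both are properly infinite. An isomorphism between von Neumann algebras on separable spaces with properly infinite commutants is unitarily implemented~\cite[Corollary~8.12]{SZ}. This proves~\eqref{eq:ssc}.
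\end{proof}

\begin{lem}\label{lem:decomp}
Let $\rho$ satisfy $\ssc(\pi_1\stack\pi_2)$.
\begin{enumerate}
\item The restriction $\rho|_{\A_i}$ satisfies $\ssc(\pi_i)$ for $i=1,2$.
\item If $\rho|_{\A_1}$ is a direct sum of irreducible representations, then $\rho\cong\bigoplus_j\sigma_j\stack\tau_j$. Here the sum is countable, each $\sigma_j$ is irreducible and satisfies $\ssc(\pi_1)$, and each $\tau_j$ satisfies $\ssc(\pi_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:ssc}, $\rho|_{\A_i}$ is equivalent on each cone to a countable multiple of $\pi_i$. So (i) follows from Lemma~\ref{lem:normal}.

For (ii), group equivalent summands together, so that $\rho|_{\A_1}=\bigoplus_j\sigma_j\otimes\id$ on $\bigoplus_j\caK_j\otimes\caL_j$ with the $\sigma_j$ irreducible and pairwise inequivalent. The sum is countable because the space is separable. By Schur's lemma, the commutant of this representation is $\bigoplus_j\id\otimes B(\caL_j)$. It contains the image of the second layer, so $\rho|_{\A_2}=\bigoplus_j\id\otimes\tau_j$ for some representations $\tau_j$. Thus $\rho=\bigoplus_j\sigma_j\stack\tau_j$. Since $\sigma_j$ is contained in $\rho|_{\A_1}$ and $\tau_j$ in $\rho|_{\A_2}$, both satisfy the criterion by (i) and Lemma~\ref{lem:normal}.
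\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\rho$ be irreducible and satisfy $\ssc(\pi_1\stack\pi_2)$. The centre of $\rho(\A_1\otimes\id)''$ commutes with both layers, so it is trivial. By Lemma~\ref{lem:decomp}(i) and the Type I condition, $\rho|_{\A_1}$ is a Type I factor representation, that is, a multiple of an irreducible one. Hence Lemma~\ref{lem:decomp}(ii) applies. As $\rho$ is irreducible, there is a single summand $\sigma\stack\tau$, and $\tau$ is irreducible.
\end{proof}

\subsection{The Type I property}

The tool for producing irreducible representations is the following case of Bauer's minimum principle.

\begin{lem}\label{lem:min}
Let $(h_n)$ be a countable family of positive elements of a unital $\mathrm{C}^*$-algebra. If $E(\psi):=\sum_n\psi(h_n)$ is finite for some state $\psi$, then it is finite for some pure state.
\end{lem}

\begin{proof}
The function $E$ is affine. It is also weak* lower semicontinuous, being the supremum of its partial sums. So it attains its minimum on the compact state space, and the minimisers form a closed face. By the Krein--Milman theorem this face has an extreme point, which is a pure state.
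\end{proof}

Recall that two representations are \emph{disjoint} if they have no non-zero intertwiner.

\begin{prop}\label{prop:key}
Assume that $\pi_0$ has the approximate split property. Let $\rho$ satisfy $\ssc(\pi_0)$, and let $\sigma$ be a representation on a separable Hilbert space that is disjoint from $\rho$. Then some irreducible representation satisfies $\ssc(\pi_0)$ and is not contained in $\sigma$.
\end{prop}

\begin{proof}
Put $\caM(\Lambda)=\rho(\A(\Lambda))''$, and let $\B$ be the $\mathrm{C}^*$-algebra generated by the $\caM(\Lambda)$ for all cones $\Lambda$. It contains $\rho(\A)$. Fix a unit vector in the Hilbert space of $\rho$, and let $\omega$ be the corresponding state of $\B$.

\emph{Step 1: choice of a pure state.} Let $\Lambda^{(m)}$ be the cones of~\ref{C3}. By~\eqref{eq:split}, transported to $\rho$ by~\eqref{eq:ssc} for the larger cone, there are Type I factors $\caN_m$ with $\caM(\Lambda^{(m)})\subset\caN_m\subset\B$. Since $\omega$ is normal on $\caN_m$, there are projections $P_{m,k}\in\caN_m$, $k\geq1$, such that $P_{m,k}\caN_mP_{m,k}$ is finite dimensional and
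\[
\omega(\id-P_{m,k})\leq2^{-m-k}.
\]
By disjointness, $0\oplus\id$ belongs to $(\rho\oplus\sigma)(\A)''$. Both Hilbert spaces are separable, so Kaplansky's density theorem gives a sequence of positive contractions $A_n\in\A$ with $\rho(A_n)\to0$ and $\sigma(A_n)\to\id$ strongly. After passing to a subsequence,
\[
\omega(\rho(A_n))\leq2^{-n}.
\]
Apply Lemma~\ref{lem:min} to the family consisting of all the $\id-P_{m,k}$ and all the $\rho(A_n)$. We obtain a pure state $\psi$ of $\B$ such that
\begin{equation}\label{eq:limits}
\lim_{k\to\infty}\psi(\id-P_{m,k})=0\quad\text{for every }m,\qquad\qquad\lim_{n\to\infty}\psi(\rho(A_n))=0 .
\end{equation}
Let $(\caK,\pi_\psi,\Omega)$ be its GNS triple. We show that $\tau=\pi_\psi\circ\rho$ has the required properties.

\emph{Step 2: $\psi$ is normal on every $\caM(\Lambda)$.} The functional $X\mapsto\psi(P_{m,k}XP_{m,k})$ is normal on $\caN_m$, since it factors through a finite dimensional corner. By the Cauchy--Schwarz inequality,
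\[
|\psi(X)-\psi(P_{m,k}XP_{m,k})|\leq2\|X\|\,\psi(\id-P_{m,k})^{1/2}.
\]
By~\eqref{eq:limits}, $\psi|_{\caN_m}$ is thus a norm limit of normal functionals, and hence normal. Every $\caM(\Lambda)$ lies in some $\caN_m$.

\emph{Step 3: $\tau$ is irreducible and satisfies $\ssc(\pi_0)$.} Let $\Lambda$ be a cone and $Y\in\rho(\A_{\rm loc})$. By~\ref{C2}, some $\caM(\Lambda')$ contains both $\caM(\Lambda)$ and $Y$. Normality of $\psi$ on $\caM(\Lambda')$ has two consequences.
\begin{enumerate}[label=(\alph*)]
\item For $X\in\caM(\Lambda)$, the vector $\pi_\psi(X)\pi_\psi(Y)\Omega$ lies in $\caK_0:=\overline{\tau(\A)\Omega}$. Indeed, $XY$ is the strong limit of a bounded net $Z_\lambda\in\rho(\A(\Lambda'))$, and then
\[
\|\pi_\psi(XY-Z_\lambda)\Omega\|^2=\psi\big((XY-Z_\lambda)^*(XY-Z_\lambda)\big)\to0 .
\]
\item The vector $\pi_\psi(Y)\Omega$ defines a normal functional $X\mapsto\psi(Y^*XY)$ on $\caM(\Lambda)$.
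\end{enumerate}
By (a), $\caK_0$ is invariant under the generators of $\pi_\psi(\B)$, so $\caK_0=\caK$. Hence $\caK$ is separable and the vectors in (b) are dense in $\caK$. It follows that $\pi_\psi$ is normal on each $\caM(\Lambda)$, and $\tau$ satisfies $\ssc(\pi_0)$ by Lemma~\ref{lem:normal}. Normality also gives $\pi_\psi(\caM(\Lambda))\subset\tau(\A)''$. Therefore $\tau(\A)''=\pi_\psi(\B)''$, which is $B(\caK)$ because $\psi$ is pure.

Finally, if $\tau$ were contained in $\sigma$, then $\tau(A_n)\to\id$ strongly. This would give $\psi(\rho(A_n))\to1$, contrary to~\eqref{eq:limits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\sigma$ be the direct sum of one representative of each irreducible sector. There are countably many of these, so $\sigma$ acts on a separable space. Given a representation satisfying $\ssc(\pi_0)$, choose a maximal family of mutually orthogonal irreducible subrepresentations. The family is countable, and its members satisfy $\ssc(\pi_0)$ by Lemma~\ref{lem:normal}.

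Suppose that the orthogonal complement of the family is non-zero. It carries a representation $\rho$ that satisfies $\ssc(\pi_0)$ and has no irreducible subrepresentation. By Schur's lemma, $\rho$ is disjoint from $\sigma$. Proposition~\ref{prop:key} then gives an irreducible sector that is not contained in $\sigma$, which is absurd. This proves the first claim. For the second, a factor representation that is a direct sum of irreducibles is a multiple of one of them, and so is of Type I.
\end{proof}

\subsection{Invertible states}

Assumptions~\ref{ass:inf} and~\ref{ass:ahd} were not used in the proof of Theorem~\ref{thm:A}, and they are not imposed here.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $\pi$ and $\bar\pi$ be the GNS representations of pure states $\omega$ and $\bar\omega$ with $\omega\stack\bar\omega$ trivial. The GNS representation of $\omega\stack\bar\omega$ is $\pi\stack\bar\pi$. If $\rho$ satisfies $\ssc(\pi)$, then $\rho\stack\bar\pi$ is a multiple of $\pi\stack\bar\pi$ by Theorems~\ref{thm:A} and~\ref{thm:NO}. Restricting to the first layer shows that $\rho$ is contained in a multiple of $\pi$. As $\pi$ is irreducible, $\rho$ is itself a multiple of $\pi$.
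\end{proof}

\section{Stacking as a product of categories}\label{sec:cat}

We recall the construction of $\Delta_\A$ from~\cite[Sections~2--5]{Oga22}; a summary is given in~\cite[Theorem~2.1]{Oga25}. Fix a cone $\Lambda_a$, and call a cone \emph{admissible} if its closed arc of directions is disjoint from that of $\Lambda_a$. The admissible cones form a directed set, and the \emph{auxiliary algebra} $\A^a$ is the norm closure of the union of their algebras $\caR(\Lambda)$. Fix also two admissible cones $\Lambda_0,\Lambda_1$ with disjoint closed arcs of directions. We make the same choices for both layers and for the stack.

The objects of $\Delta_\A$ are the representations on $\caH_0$ that satisfy $\ssc(\pi_0)$ and equal $\pi_0$ on $\A(\Lambda_0^c)$. Every sector contains such a representation. The morphisms are the intertwiners, and they lie in $\caR(\Lambda_0^c)'$. The remaining structure is defined as follows.
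\begin{itemize}
\item The algebra $\A^a$ contains $\caR(\Lambda^c)'$ for every admissible $\Lambda$. Each object $\rho$ determines a unique endomorphism $\rho^a$ of $\A^a$ that is normal on every admissible $\caR(\Lambda)$ and satisfies $\rho^a\circ\pi_0=\rho$.
\item The tensor product is strict, with unit $\pi_0$. It is given by $\rho\fus\sigma=\rho^a\circ\sigma$ and $S\fus T=S\rho^a(T)$, for $S\in\Hom(\rho,\rho')$ and $T\in\Hom(\sigma,\sigma')$.
\item Let $W_t$ be any unitaries such that $\sigma=\operatorname{Ad}(W_t)\circ\pi_0$ on $\A((\Lambda_1+t\e_{\Lambda_1})^c)$. They lie in $\A^a$, and the braiding is the norm limit
\begin{equation}\label{eq:braid}
\epsilon_{\rho,\sigma}=\lim_{t\to\infty}W_t\,\rho^a(W_t^*).
\end{equation}
\end{itemize}

The product $S\fus T$ is $\sigma$-weakly continuous in each variable. For $S$ this is clear. For $T$, apply Assumption~\ref{ass:ahd} to $\Lambda_0$ with small $\varepsilon$. Then $U\in\A^a$, the operators $U^*TU$ lie in a fixed admissible cone algebra, and $\rho^a(T)=\rho^a(U)\rho^a(U^*TU)\rho^a(U)^*$.

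By Proposition~\ref{prop:stack}, the construction applies to the stack. On stacked objects it can be carried out layer by layer.

\begin{lem}\label{lem:layer}
Let $\rho_i,\sigma_i\in\Delta_{\A_i}$, and consider the objects $\rho=\rho_1\stack\rho_2$ and $\sigma=\sigma_1\stack\sigma_2$ of $\stacc$. Then:
\begin{enumerate}
\item $\Hom(\rho,\sigma)=\Hom(\rho_1,\sigma_1)\vN\Hom(\rho_2,\sigma_2)$, the $\sigma$-weakly closed span of the elementary tensors;
\item $\rho\fus\sigma=(\rho_1\fus\sigma_1)\stack(\rho_2\fus\sigma_2)$;
\item $(S_1\otimes S_2)\fus(T_1\otimes T_2)=(S_1\fus T_1)\otimes(S_2\fus T_2)$ for morphisms $S_i,T_i$ of $\Delta_{\A_i}$;
\item $\epsilon_{\rho,\sigma}=\epsilon_{\rho_1,\sigma_1}\otimes\epsilon_{\rho_2,\sigma_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The commutant of $(\rho_1\oplus\sigma_1)\stack(\rho_2\oplus\sigma_2)$ is $(\rho_1\oplus\sigma_1)(\A_1)'\vN(\rho_2\oplus\sigma_2)(\A_2)'$. Taking the corner that maps the summand $\rho$ to the summand $\sigma$ gives (i). Next,
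\[
\rho^a(X_1\otimes X_2)=\rho_1^a(X_1)\otimes\rho_2^a(X_2)\qquad\text{for }X_i\in\A_i^a .
\]
Indeed, for admissible $\Lambda$ this holds when $X_i\in\pi_i(\A_i(\Lambda))$. It extends to $X_i\in\caR_i(\Lambda)$ by normality in each variable, and then to $\A_i^a$ by norm continuity. Taking $X_i=\sigma_i(A_i)$ gives (ii), and taking $X_i=T_i$ gives (iii). For (iv), use $W_t=W_{1,t}\otimes W_{2,t}$ in~\eqref{eq:braid}.
\end{proof}

The product category is obtained from pairs of objects by adding countable direct sums; compare~\cite{HNP}.

\begin{defn}
A \emph{pair} is an element $(\rho_1,\rho_2)$ with $\rho_i\in\Delta_{\A_i}$. Morphisms, tensor products and braidings of pairs are defined by the right-hand sides in Lemma~\ref{lem:layer}, with (iii) extended by linearity and $\sigma$-weak continuity in each variable.

An object of $\boxt$ is a non-empty countable family $x=(x_i)_{i\in I}$ of pairs. A morphism $x\to x'$ is a matrix of morphisms $S_{ki}:x_i\to x'_k$ that is bounded as an operator between direct sums of copies of $\caH_{\pi_1}\otimes\caH_{\pi_2}$. The tensor product is $x\fus y=(x_i\fus y_j)_{(i,j)}$, and $S\fus T$ has entries $S_{ki}\fus T_{lj}$. Associators and unitors relabel the indices. The braiding maps the component $(i,j)$ to the component $(j,i)$ by $\epsilon_{x_i,y_j}$.
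\end{defn}

The extension of (iii) exists because, by Lemma~\ref{lem:layer}, the tensor product of $\stacc$ provides it. That $S\fus T$ is bounded will follow from~\eqref{eq:entries}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:layer}, we may identify each pair $(\rho_1,\rho_2)$ with the object $\rho_1\stack\rho_2$ of $\stacc$, compatibly with morphisms, tensor products and braidings. The cone algebra $\caR(\Lambda_0)$ of the stack is properly infinite. So for each family $x$ we can choose isometries $V_i^x\in\caR(\Lambda_0)$ with $\sum_iV_i^xV_i^{x*}=\id$, taking the identity if the family has one member. For $S:x\to x'$, put
\[
F(x)=\sum_iV_i^x\,x_i(\,\cdot\,)\,V_i^{x*},\qquad F(S)=\sum_{k,i}V_k^{x'}S_{ki}V_i^{x*}.
\]
Then $F(x)\cong\bigoplus_ix_i$ satisfies the criterion by Lemma~\ref{lem:normal}. It equals $\pi_1\stack\pi_2$ outside $\Lambda_0$ by locality, so it is an object of $\stacc$. A bounded operator intertwines two direct sums exactly when its entries are intertwiners. Hence $F$ is a fully faithful normal $*$-functor, and it preserves the unit.

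Let $\rho\in\stacc$. By Lemma~\ref{lem:decomp}(i) and Theorem~\ref{thm:E} for $\pi_1$, the restriction $\rho|_{\A_1}$ is a direct sum of irreducibles. By Lemma~\ref{lem:decomp}(ii), $\rho$ is then equivalent to a countable direct sum of pairs. So $F$ is essentially surjective.

It remains to make $F$ braided monoidal. The morphisms $V_i^x\fus V_j^y$ are isometries with orthogonal ranges. Their range projections sum to $\id$, by the continuity of $\fus$ in each variable. So there is a unique unitary morphism
\[
J_{x,y}:F(x)\fus F(y)\to F(x\fus y)\qquad\text{with}\qquad J_{x,y}\,(V_i^x\fus V_j^y)=V_{(i,j)}^{x\fus y}.
\]
We check the axioms on these isometries, dropping the superscripts. Naturality of $J$ is the identity
\begin{equation}\label{eq:entries}
(V_k\fus V_l)^*\,\big(F(S)\fus F(T)\big)\,(V_i\fus V_j)=S_{ki}\fus T_{lj}.
\end{equation}
Both sides of the associativity axiom send $V_i\fus V_j\fus V_k$ to $V_{(i,(j,k))}$, and both sides of each unit axiom send $V_i$ to $V_i$. Finally, naturality of $\epsilon$ gives
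\[
J_{y,x}\,\epsilon_{F(x),F(y)}\,(V_i\fus V_j)=V_{(j,i)}\,\epsilon_{x_i,y_j}=F(\epsilon_{x,y})\,J_{x,y}\,(V_i\fus V_j).
\]
Thus $(F,J)$ is a unitary braided monoidal equivalence.
\end{proof}

\begin{rem}
In~\cite{BGNW} both layers satisfy the hypotheses of Theorem~\ref{thm:E}. The product is defined there as the full subcategory of $\stacc$ of countable direct sums of pairs of \emph{irreducible} objects, with the layerwise tensor product and braiding. Under those hypotheses every pair is such a sum, by Theorem~\ref{thm:E} for each layer. So the two definitions give equivalent categories, and Theorem~\ref{thm:C} contains~\cite[Theorem~C]{BGNW}.
\end{rem}

\section{Examples}

\subsection{Stacking with a product state}

Let $\pi_1$ be the GNS representation of a pure state that is a product over all sites, each of dimension at least two. Its cone algebras are infinite Type I factors and satisfy Haag duality, and all its sectors are multiples of $\pi_1$ by Theorem~\ref{thm:NO}. Every object of $\boxt$ is then isomorphic to a pair $(\pi_1,\tau)$. Theorem~\ref{thm:C} therefore shows that $\stacc$ is equivalent to $\Delta_{\A_2}$, as was found in~\cite{Oga25}.

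\subsection{Stacking with a quantum double model}

Let $\pi_1$ be the GNS representation of the frustration-free ground state of the quantum double model of a finite group. It has finitely many irreducible sectors $\sigma_1,\dots,\sigma_N$~\cite{BV}. It also satisfies our standing assumptions and the approximate split property; see~\cite[Section~5.1]{BGNW} and the references there. Theorem~\ref{thm:C} now applies to any second layer satisfying Assumptions~\ref{ass:inf} and~\ref{ass:ahd}, without any information about its sectors. Each sector of the stack is a sum of at most $N$ terms $\sigma_j\stack\tau_j$, with $\tau_j$ satisfying $\ssc(\pi_2)$.

\end{document}
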